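\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\hX}{\widehat{X}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\hsC}{\widehat{\mathscr{C}}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sS}{\mathscr{S}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
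\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\rk}{rank}

\title[The standard web of Calabi--Yau 3-folds]{An elementary proof that the standard web of Calabi--Yau 3-folds is connected}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Green--H\"ubsch and Wang that projective conifold transitions connect all complete intersection Calabi--Yau 3-folds in products of projective spaces. The transitions are read off from a spanning tree of a graph, and the ordinary double points are exhibited by Gaussian elimination. The only other tools are generic smoothness and the Koszul complex. In an independent last section we also shorten the proof of Wang's deformation-theoretic criterion for ordinary double points.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

A \emph{Calabi--Yau 3-fold} is, in this paper, a complex projective Gorenstein 3-fold $X$ with terminal singularities, $\omega_X\simeq\sO_X$ and $H^1(\sO_X)=0$. Suppose that all singular points of $X$ are ordinary double points (ODPs). A small projective resolution $\hX$ and a smoothing $\tX$ of $X$ then form a \emph{conifold transition} $\hX\to X\rightsquigarrow\tX$. Two smooth Calabi--Yau 3-folds are \emph{connected by conifold transitions} if one is reached from the other by finitely many smooth deformations and conifold transitions, the latter taken in either direction. The interest in this relation goes back to Reid \cite{Reid87}.

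Its basic test case is the class of complete intersection Calabi--Yau 3-folds (CICYs) in products of projective spaces. Green and H\"ubsch \cite{GH88} showed that the matrices of multidegrees of any two CICYs are linked by the splittings and contractions of \cite{CDLS}. The proof that these operations are realized by conifold transitions was given by Wang \cite[Theorem 5.6]{Wang18}. We reprove the resulting theorem, together with a bound on the number of steps.

\begin{theorem}[$=$ Theorem \ref{web}]\label{web-intro}
Any two smooth CICY 3-folds are connected by conifold transitions, through CICY 3-folds only. If their ambient spaces have $k$ and $k'$ factors, then at most $k+k'+8$ transitions are needed.
\end{theorem}

A familiar example shows the mechanism. A general quintic containing a plane has equation $ad-bc=0$, with $a,b$ linear and $c,d$ quartic. By Bertini's theorem the scheme $\{a=b=c=d=0\}$ is finite and reduced. So $a,b,c,d$ are local coordinates on $\bP^4$ at each of its points, and the equation itself says that these points are ODPs.

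In general one meets determinants of any size, and the proof in \cite{Wang18} recognizes their singularities by a global count. It computes $e(\hX)-e(\tX)$ with Chern and Segre classes and $|\Sing(X)|$ with the Thom--Porteous formula. It then compares the two through a formula involving Milnor numbers and the exceptional curves. The later and more general treatment in \cite{Wang20} follows the same plan, with Schur polynomials and intersection homology. In \cite{Wang18} one also needs a Lefschetz theorem for reducible divisors, based on mixed Hodge theory, to see that the 3-folds along the way are connected and have $H^1(\sO)=0$.

We use none of these results. The proof has three steps.
\begin{enumerate}
\item A matrix of multidegrees is a connected bipartite graph. Connectedness makes all inner terms of the Koszul complex acyclic. This gives $H^*(\sO)$ for smooth and singular members at once (Proposition \ref{members}).
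\item A spanning tree of the graph omits exactly four edges. Splitting these edges and contracting the tree leads to the hypersurface of degree $(2,2,2,2)$ in $(\bP^1)^4$ (Proposition \ref{tree}). This explicit path replaces the iterative procedure of \cite{GH88}.
\item For a general square matrix $A$ on a 4-fold, the scheme of $r$-dimensional subspaces killed by $A$ is smooth of dimension $4-r^2$, or empty. The cases $r=1,2,3$ reduce every contraction to the example above (Theorem \ref{local}).
\end{enumerate}

The tools themselves are classical. The graphs are the diagrams of \cite{GH87}; see also \cite[\S1.3]{CD}. Koszul computations of this kind are standard, for instance in \cite{BB}. So are the incidence schemes of a degeneracy locus \cite[Chapter 14]{Fulton} and the reduction of a matrix to a Schur complement. The $2\times2$ case of step (3) is well known; it is recalled in \cite{Wang20} and occurs recently in \cite{Kanazawa}. Our contribution is the spanning tree path, which we have not seen elsewhere, and the observation that these tools suffice for the whole theorem.

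The proof of Theorem \ref{web-intro} ends in \S\ref{websec}. In \S\ref{smallsec} we treat the second theorem of Wang's paper, \cite[Theorem 1.3]{Wang18}.

\begin{theorem}[$=$ Theorem \ref{rigid}]\label{rigid-intro}
Let $X$ be a Calabi--Yau 3-fold with a small projective resolution $\hX$ such that the natural map of Kuranishi spaces $\Def(\hX)\to\Def(X)$ is an isomorphism. Then $X$ has exactly $\rho(\hX/X)$ singular points, all of them ODPs.
\end{theorem}

The original proof is an induction on the relative Picard number $\rho(\hX/X)$. It uses the Cone Theorem, and its first case rests on smoothing theorems of Gross \cite{Gross} and Namikawa \cite{Nam02}. We replace these by a computation in local cohomology.

\section{Preliminaries}\label{prelim}

We write $Z(s)$ for the zero scheme of a section $s$ of a vector bundle. ``General'' means ``in a dense Zariski open subset''. Bertini's theorem will be used in the following form.

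\begin{lemma}\label{bertini}
Let $\sG$ be a vector bundle on a smooth variety $M$, and let $w\mapsto s_w$ be a linear map from a finite-dimensional vector space $W$ to $H^0(M,\sG)$ whose image generates $\sG$. For general $w$, the scheme $Z(s_w)$ is empty or smooth of pure dimension $\dim M-\rk\sG$.
\end{lemma}

\begin{proof}
The kernel of $W\otimes\sO_M\to\sG$ is a vector bundle. Its total space $I\subset W\times M$ is therefore smooth of dimension $\dim W+\dim M-\rk\sG$. The fiber of $I\to W$ over $w$ is $Z(s_w)$. Apply generic smoothness \cite[III.10.7]{Hartshorne}.
\end{proof}

\begin{example}[\cite{Atiyah}]\label{node}
An ODP is a singularity analytically isomorphic to the vertex of the cone $\{ad-bc=0\}\subset\bC^4$. The variety
\[
\{az_0+bz_1=cz_0+dz_1=0\}\subset\bP^1\times\bC^4
\]
is a vector bundle of rank two over $\bP^1$. It maps onto the cone, isomorphically away from the vertex and with fiber $\bP^1$ over the vertex. Thus it is a small resolution.
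\end{example}

\section{Configurations, Diagrams and Parameter Spaces}\label{confsec}

Consider a matrix of integers
\[
\sC=\left[\begin{array}{c||ccc}
n_1&q^1_1&\cdots&q^1_m\\
\vdots&\vdots&&\vdots\\
n_k&q^k_1&\cdots&q^k_m
\end{array}\right],\qquad n_i\geqslant1,\quad q^i_j\geqslant0 .
\]
Its rows stand for the factors of $V=\prod_i\bP^{n_i}$, and its $m$ columns to the right of the bar for the globally generated line bundles $\sL_j=\sO_V(q^1_j,\dots,q^k_j)$. The \emph{diagram} of $\sC$ is the bipartite graph whose vertices are these $k$ rows and $m$ columns, with $q^i_j$ edges between row $i$ and column $j$.

\begin{definition}\label{cicy}
We call $\sC$ a \emph{CICY configuration} if its diagram is connected and
\[
\sum\nolimits_i n_i=m+3,\qquad \sum\nolimits_j q^i_j=n_i+1\quad(1\leqslant i\leqslant k).
\]
A \emph{member} of $\sC$ is a scheme $Z(\sigma)$, with $\sigma\in H^0(V,\bigoplus_j\sL_j)$, that has no component of dimension greater than $3$. A \emph{CICY 3-fold} is a member of a CICY configuration.
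\end{definition}

Connectedness of the diagram says that the matrix is not block-diagonal. This is the usual convention \cite[Remark 4.2]{Wang18}, which excludes products.

The two equations say that row $i$ has valence $n_i+1$ and that there are $k+m+3$ edges. So a CICY configuration is the same thing as a connected bipartite graph of rows and columns in which every row has valence at least two and
\begin{equation}\label{euler}
\#\{\text{edges}\}-\#\{\text{vertices}\}=3 .
\end{equation}

\begin{proposition}\label{members}
Let $\sC$ be a CICY configuration.
\begin{enumerate}
\item Every member $X$ is nonempty and connected, with $\omega_X\simeq\sO_X$ and $H^1(\sO_X)=0$.
\item Smooth members exist and are deformation equivalent, and every member can be smoothed to one of them.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For a set $J$ of columns put $\sL_J=\bigotimes_{j\in J}\sL_j$. The $m$ equations of $X$ form a regular sequence at every point of $X$. Hence $\sO_X$ is resolved by the Koszul complex, which has $\bigoplus_{|J|=r}\sL_J^{-1}$ in degree $-r$. This holds even if $X$ is empty.

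Suppose that $J$ is neither empty nor the set of all columns. As the diagram is connected, some row $i$ is adjacent both to a column in $J$ and to a column outside $J$. Then $1\leqslant\sum_{j\in J}q^i_j\leqslant n_i$. The bundles $\sO(-1),\dots,\sO(-n_i)$ on $\bP^{n_i}$ have no cohomology, so by the K\"unneth formula $\sL_J^{-1}$ has none.

There remain $\sO_V$ in degree $0$ and $\omega_V$ in degree $-m$. Each contributes one copy of $\bC$ to the hypercohomology spectral sequence, in total degrees $0$ and $\dim V-m=3$ respectively. No differential joins these degrees, so $h^0(\sO_X)=1$ and $h^1(\sO_X)=0$. Adjunction gives $\omega_X\simeq\sO_X$.

(2) The sections that define smooth members are those transverse to the zero section. They form a Zariski open subset of a vector space, since $V$ is proper. This subset, the \emph{parameter space} of $\sC$, is nonempty by Lemma \ref{bertini}. It is connected, and the members over it form a smooth projective family.

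Given any member $Z(\sigma)$, take a line through $\sigma$ that meets the parameter space, and a small disc around $\sigma$ on this line. The zero schemes over the disc all have codimension $m$, so they form a flat family. Those over the punctured disc are smooth.
\end{proof}

\section{Formal Contractions of Calabi--Yau Configurations}\label{formalsec}

We recall the operation introduced in \cite{CDLS}. Call a row \emph{contractible} if it lies on no multiple edge, that is, if its entries are $0$ or $1$. Let $\bP^n$ be its factor and $P$ the product of the other factors. The \emph{contraction} of the row is the passage from
\begin{equation}\label{big}
\hsC=\left[\begin{array}{c||cccccc}
n&1&\cdots&1&0&\cdots&0\\
P&\sL_1&\cdots&\sL_{n+1}&\sL_{n+2}&\cdots&\sL_m
\end{array}\right]
\end{equation}
to
\begin{equation}\label{small}
\sC=\left[\begin{array}{c||cccc}
P&\sL_1\otimes\cdots\otimes\sL_{n+1}&\sL_{n+2}&\cdots&\sL_m
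\end{array}\right],
\end{equation}
where the $\sL_j$ now denote line bundles on $P$.

In the diagram, the $n+1$ edges at the row shrink to a single point, which becomes a column. This does not change the number of components, the left side of \eqref{euler}, or the valences of the other rows. Hence $\hsC$ is a CICY configuration if and only if $\sC$ is one.

Let $\sC_{1111}$ be the configuration of hypersurfaces of degree $(2,2,2,2)$ in $(\bP^1)^4$.

\begin{proposition}\label{tree}
For every CICY configuration $\sC$ with $k$ rows there is a CICY configuration $\sC^+$ which becomes $\sC$ after four contractions, and becomes $\sC_{1111}$ after $k$ contractions.
\end{proposition}

\begin{proof}
Choose a spanning tree $T$ of the diagram of $\sC$. A tree has one edge fewer than it has vertices, so by \eqref{euler} exactly four edges lie outside $T$. Replace each such edge $e$, joining a row $i$ to a column $j$, by a path
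\[
i\ \text{---}\ j_e\ \text{---}\ i_e\ \text{---}\ j
\]
through a new column $j_e$ and a new row $i_e$. The row $i_e$ has valence two, so its factor is $\bP^1$. Call the result $\sC^+$. Contracting the four new rows gives back $\sC$; in particular $\sC^+$ is a CICY configuration.

If we delete the four new rows from the diagram of $\sC^+$, what remains is a tree $T^+$, namely $T$ with the four leaves $j_e$ attached. It contains all columns, all old rows, and all edges at old rows. A tree has no multiple edges, so every old row is contractible. Contracting one of them shrinks a subtree of $T^+$ to a point, and leaves a tree with the same properties. We may therefore contract all $k$ old rows in turn.

At the end the tree contains no rows, hence no edges, and is a single column. Each of the four new rows is joined to this column by both of its edges. This is the diagram of $\sC_{1111}$.
\end{proof}

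\begin{example}
The diagram of $[\,7\,\|\,2\ 2\ 2\ 2\,]$ consists of four double edges at one row, and $T$ takes one edge from each pair. We get
\[
\sC^+=\left[\begin{array}{c||cccccccc}
7&1&1&1&1&1&1&1&1\\
1&1&1&0&0&0&0&0&0\\
1&0&0&1&1&0&0&0&0\\
1&0&0&0&0&1&1&0&0\\
1&0&0&0&0&0&0&1&1
\end{array}\right],
\]
and contracting the first row gives $\sC_{1111}$. For the quintic, the construction recovers the path displayed in \cite[Remark 4.5]{Wang18}.
\end{example}

\section{Connecting the Web via a Local Normal Form}\label{websec}

Let $\hsC$ and $\sC$ be CICY configurations as in \eqref{big} and \eqref{small}. On $P$ we have the globally generated bundles
\[
\sE=\bigoplus\nolimits_{j\leqslant n+1}\sL_j,\qquad \sF=\bigoplus\nolimits_{j>n+1}\sL_j,
\]
and $\dim P-\rk\sF=(m+3-n)-(m-n-1)=4$. A system of equations for $\hsC$ is a pair
\[
(A,g)\in W:=\Hom(\sO_P^{\,n+1},\sE)\oplus H^0(P,\sF).
\]
It defines the schemes
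\begin{align*}
\hX&=\{([z],x)\in\bP^n\times P : A(x)z=0,\ g(x)=0\},\\
X&=\{x\in P:\det A(x)=0,\ g(x)=0\}.
\end{align*}
By Cramer's rule, projection to $P$ induces a projective morphism $\pi:\hX\to X$. This is the determinantal contraction of \cite{CDLS}.

\begin{theorem}\label{local}
For general $(A,g)$, the scheme $\hX$ is a smooth member of $\hsC$, the scheme $X$ is a member of $\sC$ with at most ODPs, and $\pi$ is an isomorphism or a small resolution.
\end{theorem}

\begin{proof}
For $r=0,1,2,3$ let $\sS_r$ be the tautological subbundle on the Grassmannian $\Gr(r,n+1)$ of $r$-dimensional subspaces of $\bC^{n+1}$. Let
\[
Z_r=\{(\Lambda,x): A(x)|_\Lambda=0,\ g(x)=0\}\subset\Gr(r,n+1)\times P
\]
be the zero scheme of the section of $(\sS_r^\vee\otimes\sE)\oplus\sF$ given by $(A,g)$; it is empty if $r>n+1$. At any point $x$, the values $A(x)$ and $g(x)$ can be prescribed freely, so these sections generate the bundle. By Lemma \ref{bertini}, for general $(A,g)$ each $Z_r$ is empty or smooth of pure dimension
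\[
r(n+1-r)+4-r(n+1)=4-r^2 .
\]
Thus $Y:=Z_0=Z(g)$ is smooth of dimension $4$, $\hX=Z_1$ is smooth of dimension $3$, $Z_2$ is finite and reduced, and $Z_3$ is empty.

Fix $x\in X$ and let $r=\dim\ker A(x)$. Since $Z_3$ is empty, $r$ is $1$ or $2$. On a neighborhood $U$ of $x$ in $Y$, the bundle $\sE$ is trivial and some minor of $A$ of order $n+1-r$ is invertible. Row and column operations over $\sO(U)$ then bring $A$ to the form
\[
\begin{pmatrix}I_{n+1-r}&0\\0&B\end{pmatrix},
\]
where $B$ is an $r\times r$ matrix with $B(x)=0$. These operations multiply $\det A$ by a unit, and they move each $Z_s$ by an automorphism of $\Gr(s,n+1)\times U$ over $U$. The equations coming from the identity block cut out the subscheme $\Gr(s,r)\times U$. So over $U$ we have, as schemes,
\[
X=\{\det B=0\},\qquad
\hX\simeq\{Bz=0\}\subset\bP^{r-1}\times U,\qquad
Z_r\simeq\{B=0\}\subset U .
\]

If $r=1$, the first two schemes coincide. Hence $\pi$ is an isomorphism over $X\cap U$, and $X$ is smooth of dimension $3$ there.

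If $r=2$, write $B=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$. As $Z_2$ is finite and reduced, $a,b,c,d$ generate the maximal ideal of the regular $4$-dimensional local ring $\sO_{Y,x}$. They are therefore analytic coordinates on $Y$ at $x$, and in these coordinates $\pi$ is the map of Example \ref{node}.

In particular $X$ has dimension $3$ at each of its points. It is the zero scheme of the section $(\det A,g)$ of $\det\sE\oplus\sF$, so it is a member of $\sC$.
\end{proof}

\begin{theorem}\label{web}
Smooth members of any two CICY configurations, with $k$ and $k'$ rows, are connected through CICY 3-folds by at most $k+k'+8$ conifold transitions.
\end{theorem}

\begin{proof}
By Proposition \ref{tree}, the two configurations are joined through $\sC_{1111}$ by a chain of $(k+4)+(k'+4)$ contractions and inverse contractions. By Proposition \ref{members}(2), the smooth members of any one configuration are deformation equivalent. So it suffices to treat a single contraction, from $\hsC$ to $\sC$.

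Take $\pi:\hX\to X$ from Theorem \ref{local}. ODPs are normal, Gorenstein and terminal, so $\hX$ and $X$ are Calabi--Yau 3-folds by Proposition \ref{members}(1). If $\pi$ is an isomorphism, the two configurations have a smooth member in common and no transition is needed. Otherwise Proposition \ref{members}(2) smooths $X$ to a member $\tX$ of $\sC$, and $\hX\to X\rightsquigarrow\tX$ is a conifold transition.
\end{proof}

\section{Further remarks on small resolutions}\label{smallsec}

This section is independent of the preceding ones. Let $\pi:\hX\to X$ be a small projective resolution of an arbitrary Calabi--Yau 3-fold. Let $C=\pi^{-1}(\Sing X)$, with irreducible components $C_1,\dots,C_\ell$, and put $U=\hX\setminus C\simeq X\setminus\Sing X$. We use the following standard facts.
\begin{itemize}
\item[(a)] The singularities of $X$ are isolated and rational. The bundle $\omega_{\hX}$ is trivial, and $H^1(\sO_{\hX})=H^2(\sO_{\hX})=0$. Each $C_i$ is a smooth rational curve, so its normal bundle $N_i$ has degree $-2$.
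\item[(b)] The local rings of $X$ at the singular points have depth $3$. Hence $H^1(U,\sO_U)=H^1(\sO_X)=0$, and restriction identifies the tangent space $\Ext^1(\Omega^1_X,\sO_X)$ of $\Def(X)$ with $H^1(U,T_U)$ \cite{Schlessinger,Friedman}.
\item[(c)] If a fiber of $\pi$ is a single smooth rational curve with normal bundle $\sO(-1)^{\oplus2}$, then its image is an ODP \cite[\S5]{Reid83}.
\end{itemize}

The first paragraph of the next proof is as in \cite{Wang18}. The idea of applying the exterior derivative to local cohomology is due to Namikawa \cite{Nam94} and Namikawa--Steenbrink \cite{NS}. For closely related local results on small resolutions see \cite{Nam02,FL}.

\begin{theorem}\label{rigid}
If $\Def(\hX)\to\Def(X)$ is an isomorphism, then $X$ has exactly $\rho(\hX/X)$ singular points, all of them ODPs.
\end{theorem}

\begin{proof}
We write $\sO$, $T$, $\Omega^p$ for the sheaves on $\hX$. By (b), the hypothesis makes the restriction $H^1(\hX,T)\to H^1(U,T)$ surjective. Since $T\simeq\Omega^2$, the local cohomology sequence shows that
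\[
\alpha:H^2_C(\Omega^2)\to H^2(\hX,\Omega^2)
\]
is injective.

\emph{Step 1: $H^2_C(\Omega^1)=0$.} The algebraic de Rham theorem \cite{Grothendieck}, applied to $\hX$ and $U$, gives a spectral sequence
\[
E_1^{p,q}=H^q_C(\Omega^p)\ \Longrightarrow\ H^{p+q}_C(\hX,\bC)\simeq H_{6-p-q}(C,\bC).
\]
Its terms with $q<2$ vanish because $C$ has codimension two. Also $E_1^{0,2}=0$, because $H^1(U,\sO)=H^2(\hX,\sO)=0$. So the kernel of $d:H^2_C(\Omega^1)\to H^2_C(\Omega^2)$ is $E_\infty^{1,2}$, a subquotient of $H_3(C,\bC)=0$. Hence $\alpha\circ d$ is injective. But it factors through $d:H^2(\hX,\Omega^1)\to H^2(\hX,\Omega^2)$, which is zero by Hodge theory.

\emph{Step 2: $H^1(\sG)=0$ for each coherent quotient $\sG$ of $T$ supported on $C$.} The local cohomology sheaves $\sH^q_C(\sO)$ vanish for $q<2$. Together with Serre duality this gives
\[
H^1(\sG)^\vee\simeq\Ext^2(\sG,\sO)\simeq\Hom(\sG,\sH^2_C(\sO))
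\subset\Hom(T,\sH^2_C(\sO))\simeq H^2_C(\Omega^1)=0 .
\]

\emph{Step 3: the singular points are ODPs.} Step 2 for $\sG=N_i$, with $\deg N_i=-2$, shows that $N_i\simeq\sO(-1)^{\oplus2}$. Next let $\sG$ and $\sQ$ be the image and cokernel of $T\to\bigoplus_iN_i$. From $H^0(N_i)=0$ and $H^1(\sG)=0$ we get $H^0(\sQ)=0$. As $\sQ$ has finite support, $\sQ=0$. A bundle of rank $3$ cannot surject onto $N_i\oplus N_j$ at a point of $C_i\cap C_j$ with $i\neq j$, so the $C_i$ are disjoint. The fibers of $\pi$ are connected, so each $C_i$ is a whole fiber. By (c), $\Sing X$ consists of $\ell$ ODPs.

\emph{Step 4: $\ell=\rho(\hX/X)$.} We now have $H^2_C(\Omega^2)=\bigoplus_iH^2_{C_i}(\Omega^2)$. The class of $C_i$ in $H^2(\hX,\Omega^2)$ is nonzero and comes from the $i$-th summand. Since $\alpha$ is injective, these $\ell$ classes are linearly independent. Divisor classes span $H^2(\hX,\bC)$, because $H^2(\hX,\sO)=0$. So the $C_i$ are numerically independent, which proves the claim.
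\end{proof}

\end{document}
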